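\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{The minimum number of $t$-disjoint pairs in dense set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}{Claim}
\newtheorem{CONJ}[THM]{Conjecture}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tint}{\mathrm{int}_t}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}
\maketitle

\begin{abstract}
Two sets are $t$-disjoint if they share fewer than $t$ elements. Das, Gan and Sudakov determined the minimum number of $t$-disjoint pairs among $s$ subsets of $[n]$ of size $k$ when $s=O(n^{k-t})$. The case $t=k-1$ is the Kleitman--West problem, which Zeng recently solved asymptotically.

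We study systems of positive density for general $t$. For all large $k$ and every $t\ge k/2$, we solve the problem asymptotically at every density: unions of stars are optimal up to density $1/2$, and cliques are optimal from then on. For large $n$ these systems are exactly optimal among all systems of their size, and every extremal system is within $O(n^{k-1})$ sets of one of them. We also prove the same results for all $k$ and $t$ when the density is at most $1/100$ or at least $99/100$.
\end{abstract}

\section{Introduction}

A set system is \emph{$t$-intersecting} if any two of its members have at least $t$ common elements. A system that is too large to be $t$-intersecting contains \emph{$t$-disjoint} pairs, that is, pairs with fewer than $t$ common elements. We ask how few such pairs there can be when the system contains a positive proportion of all $k$-subsets of $[n]$. We first review what is known, and then state our results.

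\subsection{$t$-intersecting systems}

Erd\H{o}s, Ko and Rado \cite{ekr} proved that, for large $n$, a $t$-intersecting system in $\binom{[n]}{k}$ has at most $\binom{n-t}{k-t}$ members. Wilson \cite{wilson} established the exact range of $n$ in which this bound holds, and Ahlswede and Khachatrian \cite{akh} found the maximum for all $n$.

\subsection{Beyond the threshold}

The corresponding Erd\H{o}s--Rademacher problem asks for the minimum number of $t$-disjoint pairs in a system of $s$ sets. We call a system attaining this minimum \emph{extremal}.

Two constructions compete. A \emph{union of $r$ stars} consists of all $k$-sets meeting a fixed $r$-set, and a \emph{clique} consists of all $k$-subsets of a fixed set. They are complementary, and are initial segments of the lexicographical and the colexicographical ordering respectively. For $k=2$, Ahlswede and Katona \cite{ak} showed that an initial segment of one of these orderings is always extremal. For larger $k$, the case $t=1$ is a question of Ahlswede \cite{ahl}, taken up by Bollob\'as and Leader \cite{bl}. The case $t=k-1$ is the Kleitman--West problem; see \cite{harper,ac}.

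Das, Gan and Sudakov \cite{dgs} proved that the lexicographical ordering is optimal for every $t$ when $s=O(n^{k-t})$ and $n$ is large. Further results on small systems appear in \cite{fkr,bdlst}. Very recently, Zeng \cite{zeng} solved the case $t=k-1$ asymptotically for all $s$. For $2\le t\le k-2$, we know of no sharp asymptotic result at any density strictly between $0$ and $1$.

\subsection{Our results}

In a dense system almost all pairs are $t$-disjoint, so the quantity to estimate is
\[ \tint(\cF)=\left|\{(A,B)\in\cF^2: |A\cap B|\ge t\}\right|. \]
There are $\frac12(|\cF|^2-\tint(\cF))$ pairs that are $t$-disjoint, and so the extremal systems are those maximizing $\tint$. Our main result determines this maximum asymptotically at every density.

\begin{THM}\label{thm:main}
There is an absolute constant $k_0$ with the following property. Let $1\le t<k$, and suppose that
\begin{equation}\label{eq:range}
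 k\ge k_0 \text{ and } t\ge k/2, \qquad\text{or}\qquad (k-t)\mid k.
\end{equation}
If $\cF\subset\binom{[n]}{k}$ has $\alpha\binom nk$ sets and $\beta=\max\{\alpha,1-\alpha\}$, then, as $n\to\infty$,
\[ \tint(\cF)\le\left(\alpha-\beta+\beta^{2-t/k}+o(1)\right)\binom kt\binom nk\binom n{k-t}. \]
\end{THM}

The bound is attained by the lexicographical ordering when $\alpha\le\frac12$, and by the colexicographical ordering when $\alpha\ge\frac12$. We also obtain an exact result.

\begin{THM}\label{thm:exact}
Suppose that \eqref{eq:range} holds and $n\ge n_0(k)$.
\begin{itemize}
\item[(i)] A union of stars of density at most $\frac12$ is extremal, and so is a clique of density at least $\frac12$. Unless its density equals $\frac12$, it is the only extremal system of its size, up to isomorphism.
\item[(ii)] Every extremal system differs in $O_k(n^{k-1})$ sets from a union of stars or from a clique.
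\end{itemize}
\end{THM}

For small and large densities, no restriction on $k$ and $t$ is needed.

\begin{THM}\label{thm:sparse}
For all $1\le t<k$, the conclusions of Theorems \ref{thm:main} and \ref{thm:exact} hold for systems of density at most $\frac1{100}$ or at least $\frac{99}{100}$.
\end{THM}

In particular, if $n\ge n_0(k)$ and $r\le n/(100k)$, then a union of $r$ stars minimizes the number of $t$-disjoint pairs for every $t$ at once. Our results do not settle the whole problem. The middle densities remain open outside \eqref{eq:range}, and we find the exact minimum only at the sizes in Theorem \ref{thm:exact}(i).

\subsection{Outline and notation}

In Section \ref{sec:local} we show that cliques are locally optimal, and prove Theorem \ref{thm:sparse}. In Section \ref{sec:cont} we reduce the other two theorems to an inequality on $[0,1]^k$. In Section \ref{sec:reduce} we show that this inequality passes from uniformity $k-d$ to uniformity $k$, where $d=k-t$ is kept fixed. This uses Zeng's slicing argument \cite{zeng}, applied to blocks of $d$ coordinates. It settles the ratios $t/k=1/2$ and $t/k=2/3$, and leaves the ratios in between as the base case. These are treated in Section \ref{sec:base}, by interpolating in $t$. Section \ref{sec:conc} contains some open problems.

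Throughout, $\rho=t/k$ and $d=k-t$. We give $\binom{[n]}{k}$ the uniform probability measure, and identify a system with its indicator function. The complement of $\cF$ is $\cF^c$. We write $\dist(\cF)$ for the minimum of $\E|\cF-\cK|$ over all cliques $\cK$, and $x_+$ for $\max\{x,0\}$.

\section{Systems close to a clique}\label{sec:local}

In this section $k$ and $t$ are fixed, and $o(1)$ refers to $n\to\infty$.

Let $Tf(A)$ be the average of $f$ over the $k$-sets $B$ with $|A\cap B|\ge t$. There are $(1+o(1))\binom kt\binom n{k-t}$ such sets, and almost all of them meet $A$ in exactly $t$ elements. Our task is to maximize $\ip{\cF}{T\cF}$. If $\cF$ has density $\alpha$, then
\begin{equation}\label{eq:comp}
\ip{\cF^c}{T\cF^c}=1-2\alpha+\ip{\cF}{T\cF},
\end{equation}
so it is enough to treat $\alpha\ge\frac12$.

The operator $T$ acts on the $j$th eigenspace of the Johnson scheme with eigenvalue $\binom tj/\binom kj+o(1)$. One sees this by applying it to $\prod_{i\le j}(\one_{2i-1\in A}-\one_{2i\in A})$. Thus the eigenvalue is $1$ on the constants, $\rho+o(1)$ on the functions $A\mapsto\sum_{x\in A}w_x$ with $\sum_xw_x=0$, and at most $\rho^2+o(1)$ on the other eigenspaces.

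Let $\cK=\binom Kk$ be a clique of density $a\ge\frac14$, and put $\gamma=a^{1-\rho}$. If $|A\setminus K|=N$, then
\begin{equation}\label{eq:uN}
T\cK(A)=u_N+o(1),\qquad\text{where } u_N=\gamma\binom{k-N}t\Big/\binom kt\le(1-\rho)^N\gamma .
\end{equation}
Note that $u_0=\gamma$ and $u_1=(1-\rho)\gamma$.

Let $V_n$ be the piecewise linear function through the points $(\E\cK,\ip{\cK}{T\cK})$, as $\cK$ ranges over all cliques. Adding one element to $K$ shows that its slope is $u_0+u_1+o(1)$. That is,
\begin{equation}\label{eq:slope}
V_n'(x)=(2-\rho)x^{1-\rho}+o(1)\qquad\text{uniformly for } x\ge\tfrac14 .
\end{equation}
We will also use that
\begin{equation}\label{eq:steep}
(2-\rho)2^{\rho-1}>1\qquad\text{for } 0<\rho<1.
\end{equation}

Define the \emph{excess} of a system of density $\alpha$ to be $\Phi(\cF)=\ip{\cF}{T\cF}-V_n(\alpha)$. We aim to show that, for some $\eta=\eta(k)>0$ and all large $n$, a system of density $\alpha\ge\frac12$ satisfies
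\begin{equation}\label{eq:key}
\Phi(\cF)\le-\eta\min\left\{\dist(\cF),\ \dist(\cF^c)+\alpha-\tfrac12\right\}.
\end{equation}
This implies all our conclusions at densities $\alpha$ and $1-\alpha$. Indeed, $V_n(\alpha)=\alpha^{2-\rho}+o(1)$, which gives the bound of Theorem \ref{thm:main}. Cliques have excess zero, which gives Theorem \ref{thm:exact}(i). Finally, a colexicographical initial segment is within distance $O_k(1/n)$ of a clique. Hence an extremal system has excess at least $-O_k(1/n)$, which gives Theorem \ref{thm:exact}(ii).

We start with an estimate for systems whose difference from a clique is spread over the elements. The fourth moment argument in it is familiar from the analysis of Boolean functions \cite{kkl}.

\begin{LEMMA}\label{lem:spread}
Let $\cF$ be a system of density $\alpha\ge\frac14$, and $\cK$ a clique of density $a\ge\frac14$. Put $\Delta=\cF-\cK$ and $\varepsilon=\E|\Delta|$. If $|\E[\Delta(A)\mid x\in A]|\le\theta$ for all $x\in[n]$, then
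\[ \Phi(\cF)\le\rho(1-\rho)\,\varepsilon\left(\tfrac32\varepsilon+\left((\theta+\varepsilon)^2+3\varepsilon\right)^{1/3}+\ln\tfrac1a-1+o(1)\right). \]
\end{LEMMA}

\begin{proof}
The projection of $\Delta$ onto the first eigenspace is $\Delta_1(A)=\sum_{x\in A}w_x$, where
\[ w_x=\tfrac{n-1}{n-k}\left(\E[\Delta\mid x\in A]-\E\Delta\right). \]
Let $W=\E\Delta_1^2\le\varepsilon$. By the eigenvalue bounds,
\[ \ip{\Delta}{T\Delta}\le(1-\rho^2)(\E\Delta)^2+\rho(1-\rho)W+(\rho^2+o(1))\varepsilon . \]
By \eqref{eq:slope},
\[ V_n(\alpha)-V_n(a)\ge(2-\rho)\gamma\,\E\Delta+\tfrac12(2-\rho)(1-\rho)(\E\Delta)^2-o(\varepsilon). \]
We have $\Delta\le0$ on $\cK$ and $\Delta\ge0$ elsewhere, so \eqref{eq:uN} gives
\[ \ip{\Delta}{2T\cK-(2-\rho)\gamma}\le-(\rho\gamma-o(1))\varepsilon. \]
Combining these three estimates with $\gamma\ge1-(1-\rho)\ln\frac1a$, we obtain
\[ \Phi(\cF)\le\rho(1-\rho)\left(\tfrac32\varepsilon^2+W-\left(1-\ln\tfrac1a-o(1)\right)\varepsilon\right). \]

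It remains to bound $W$. The expectation of a convex function of a sum does not decrease when we pass from sampling without replacement to sampling with replacement \cite[Theorem 4]{hoeffding}. Therefore
\[ \E\Delta_1^4\le(1+o(1))\left((\theta+\varepsilon)^2W+3W^2\right). \]
H\"older's inequality gives $W^4=\ip{\Delta}{\Delta_1}^4\le\varepsilon^3\,\E\Delta_1^4$. Hence $W^3\le(1+o(1))\varepsilon^3((\theta+\varepsilon)^2+3\varepsilon)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Suppose $\alpha\ge0.99$. Let $D(x)=\E[\cF\mid x\in A]$ and $K=\{x:D(x)\ge\frac12\}$. The projection of $\cF$ onto the first eigenspace has squared norm at most $\alpha(1-\alpha)$, so $\frac kn\sum_x(D(x)-\alpha)^2\le0.0099$. It follows that $\frac kn(n-|K|)\le0.042$.

Hence the clique on $K$ has $a\ge0.958$ and $\varepsilon\le0.052$, and Lemma \ref{lem:spread} applies with $\theta=\frac12$. The bracket in the lemma is at most $0.078+0.773+0.043-1+o(1)<-0.1$. This proves \eqref{eq:key}.
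\end{proof}

We now show that every clique of density at least about $\frac12$ is locally optimal. It will be important that the size of the neighbourhood depends only on how far $t/k$ is from $0$ and $1$.

\begin{PROP}\label{prop:local}
For every $\xi>0$ there is $\eta>0$ such that the following holds whenever $\xi\le\rho\le1-\xi$ and $n\ge n_0(k,\xi)$. If $\cF$ has density at least $\frac12-\eta$ and $\dist(\cF)\le\eta$, then $\Phi(\cF)\le-\eta\,\dist(\cF)$.
\end{PROP}

\begin{proof}
Let $\cK=\binom Kk$ be a clique nearest to $\cF$, so that $a\ge\frac12-2\eta$, and let $\Delta=\cF-\cK$. Call an element $x$ \emph{bad} if $\Delta$ is non-zero on more than $\frac1{20}$ of the sets containing $x$.

\begin{CLAIM}\label{clm:clean}
Let $x$ be bad, let $\Delta_x$ be the restriction of $\Delta$ to the sets containing $x$, and let $\cF'=\cF-\Delta_x$. If $\eta$ is small, then $\Phi(\cF)\le\Phi(\cF')-c\,\E|\Delta_x|$ for some $c=c(\xi)>0$.
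\end{CLAIM}

\begin{proof}
The function $\Delta'=\Delta-\Delta_x$ is supported on sets avoiding $x$. Take a random set $A$ containing $x$, and a random set $B$ with $|A\cap B|\ge t$. Given that $x\notin B$, the set $B$ is uniformly distributed among the sets avoiding $x$. So $|\ip{\Delta_x}{T\Delta'}|\le2\eta k/n\le40\eta\,\E|\Delta_x|$. Together with \eqref{eq:slope}, this gives
\begin{equation}\label{eq:clean}
\Phi(\cF)-\Phi(\cF')=\ip{\Delta_x}{T\Delta_x+2T\cK-(2-\rho)\gamma}+(O(\eta)+o(1))\,\E|\Delta_x|,
\end{equation}
with an absolute implied constant.

Let $\cK^+$ and $\cK^-$ be the cliques on $K\cup\{x\}$ and $K\setminus\{x\}$. Call a set containing $x$ \emph{inner} if it lies in $\cK^+$, and \emph{outer} otherwise. Then $\Delta_x=\cH\pm\cG$, where $\cH$ consists of outer sets, $\cG$ consists of inner sets, and the sign is negative exactly when $x\in K$. The main term of \eqref{eq:clean} equals
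\[ \ip{\cG}{T\cG\pm(2T\cK-(2-\rho)\gamma)}+\ip{\cH}{T\cH+2T(\cK\pm\cG)-(2-\rho)\gamma}. \]

As $\cK$ is a nearest clique, $\cG$ contains at most half of the inner sets. On the inner sets, $T$ acts as $\rho\gamma+o(1)$ times the analogous operator for $(t-1)$-intersections on $\binom{K\setminus\{x\}}{k-1}$. The non-trivial eigenvalues of that operator are at most $\rho$. By \eqref{eq:uN}, the first term is therefore at most
\[ \left(\rho\gamma\cdot\tfrac{1+\rho}2-\rho\gamma+o(1)\right)\E\cG=-\left(\tfrac12\rho(1-\rho)\gamma-o(1)\right)\E\cG. \]

Next, consider an outer set with $N\ge1$ elements outside $K\cup\{x\}$. At this set we have $T(\cK\pm\cG)\le T\cK^+=u_N+o(1)$, and
\[ T\cH\le\rho-T(\cK^+-\cK^-)+o(1)=\rho-u_N+u_{N+1}+o(1). \]
Since $\rho+u_N+u_{N+1}-(2-\rho)\gamma\le-\rho((2-\rho)\gamma-1)$, the second term is at most
\[ -\left(\rho((2-\rho)\gamma-1)-o(1)\right)\E\cH. \]
By \eqref{eq:steep}, $(2-\rho)\gamma-1$ is bounded below by a positive function of $\xi$ when $\eta$ is small. The claim follows.
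\end{proof}

By the triangle inequality, $\cK$ is also a clique nearest to $\cF'$, and $\dist(\cF')=\dist(\cF)-\E|\Delta_x|$. We may thus apply Claim \ref{clm:clean} until no bad element is left. We then apply Lemma \ref{lem:spread} with $\theta=\frac1{20}$. Since $20^{-2/3}+\ln2-1<-0.17$, its bracket is below $-0.1$ for small $\eta$. Adding up the gains gives the result, provided $\eta\le\min\{c,\xi(1-\xi)/10\}$.
\end{proof}

\section{The continuous problem}\label{sec:cont}

Like Harper \cite{harper} and Zeng \cite{zeng}, we pass to a continuous problem. From now on $f$ denotes a measurable function $[0,1]^k\to[0,1]$ that is symmetric in its coordinates, and we ignore null sets. We call $f$ \emph{monotone} if it is non-increasing in each coordinate, \emph{Boolean} if it takes values in $\{0,1\}$, and a \emph{clique} if $f=\one_{K^k}$ for some $K\subset[0,1]$. Let
\[ S_t(f)=\E\left[\E[f\mid x_1,\dots,x_t]^2\right]. \]
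If $f=\sum_jf_j$ is the orthogonal (Hoeffding) decomposition of $f$ by degree, then
\begin{equation}\label{eq:spec}
S_t(f)=\sum_{j}\frac{\binom tj}{\binom kj}\|f_j\|^2 .
\end{equation}

We say that $(k,t)$ is \emph{good} if the following two statements hold for all $f$ with $\alpha=\E f\in[\frac12,1)$.
\begin{itemize}
\item[(G1)] $S_t(f)\le\alpha^{2-\rho}$.
\item[(G2)] If $f$ is monotone and Boolean and equality holds, then $f$ is a clique, or $\alpha=\frac12$ and $1-f$ is a clique.
\end{itemize}

\begin{THM}\label{thm:cont}
Every pair satisfying \eqref{eq:range} is good.
\end{THM}

We defer the proof to the next two sections. The following standard facts connect the two settings.

\begin{LEMMA}\label{lem:transfer}
Let $k$ and $t$ be fixed.
\begin{itemize}
\item[(a)] For every $f$ there are systems $\cF_n\subset\binom{[n]}k$ with $\E\cF_n\to\E f$ and $\ip{\cF_n}{T\cF_n}\to S_t(f)$. If $f$ is monotone and Boolean, they can be chosen so that their step functions converge to $f$ in $L^1$.
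\item[(b)] Every system can be changed into one whose step function agrees with a monotone Boolean function outside a set of measure $o(1)$. This can be done in steps, each of which preserves the size, alters at most a $\frac{2k}n$-proportion of all $k$-sets, and does not decrease $\tint$.
\end{itemize}
\end{LEMMA}

Here the \emph{step function} of $\cF$ is the indicator of $\{\lceil nx_1\rceil,\dots,\lceil nx_k\rceil\}\in\cF$. Its mean is $\E\cF+o(1)$, and its value of $S_t$ is $\ip{\cF}{T\cF}+o(1)$.

\begin{proof}
For (a), choose $n$ independent uniform points of $[0,1]$, and include each $k$-set independently with the probability given by $f$. Both quantities converge in probability. If $f$ is monotone and Boolean, then it is Riemann integrable, and we may take $\{A:f(A/n)=1\}$ instead.

For (b), use the usual shifts, which for $i<j$ replace $j$ by $i$ wherever possible. Write $A'$ for the image of $A$ under the transposition $(i\,j)$. If $A$ and $B$ contain $i$ but not $j$, then
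\[ |A\cap B|=|A'\cap B'|>|A\cap B'|=|A'\cap B|. \]
A set containing both or neither of $i$ and $j$ meets $A$ and $A'$ equally. Thus a shift does not decrease $\tint$. Once the system is invariant under all shifts, put $f(x)=1$ if some ordering $(a_1,\dots,a_k)$ of one of its sets has $nx_i\le a_i$ for all $i$. This agrees with the step function whenever the numbers $\lceil nx_i\rceil$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exact}]
We must prove \eqref{eq:key}, and by Section \ref{sec:local} we may assume $\frac12\le\alpha\le0.99$. If no $\eta$ works, there is a sequence of systems $\cF_n$, with $n\to\infty$, that violate \eqref{eq:key} with constants tending to zero. In particular $\Phi(\cF_n)\ge-o(1)$.

Apply Lemma \ref{lem:transfer}(b) to each $\cF_n$. The monotone Boolean functions form a compact subset of $L^1$, so along a subsequence we obtain a limit $f$ with $S_t(f)\ge(\E f)^{2-\rho}$. By Theorem \ref{thm:cont}, either $f$ is a clique, or $\E f=\frac12$ and $1-f$ is a clique. Let $\cG_n=\cF_n$ in the first case, and $\cG_n=\cF_n^c$ in the second.

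In both cases we have a chain of systems that starts at $\cG_n$ and ends at distance $o(1)$ from a clique. Consecutive members are at distance $o(1)$. All members have density at least $\frac12-o(1)$ and excess at least $-o(1)$. Let $\eta$ be given by Proposition \ref{prop:local} for $\xi=1/k$. By that proposition, no member of the chain has $\dist$ in $[\eta/2,\eta]$. Hence $\dist(\cG_n)<\eta/2$, and so $\Phi(\cG_n)\le-\eta\,\dist(\cG_n)$.

In the first case this contradicts the choice of $\cF_n$. In the second, \eqref{eq:comp}, \eqref{eq:slope} and \eqref{eq:steep} give
\[ \Phi(\cF_n)=\Phi(\cG_n)+2\alpha-1-\left(V_n(\alpha)-V_n(1-\alpha)\right)\le\Phi(\cG_n)-c\left(\alpha-\tfrac12\right), \]
where $\alpha$ is the density of $\cF_n$ and $c=c(k)>0$. This is again a contradiction.
\end{proof}

\section{Reducing the uniformity}\label{sec:reduce}

In this section we keep $d=k-t$ fixed and vary $k$. Let $X,X'\in[0,1]^d$ and $Y\in[0,1]^{k-d}$ be independent and uniform, and define
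\[ \partial_d(f)=\E f-S_{k-d}(f)=\E\left[f(X,Y)(1-f(X',Y))\right]. \]
Note that $\partial_d(f)=\partial_d(1-f)$.

A \emph{profile} is a function of the form $p(u)=\prod_i(1-\kappa_iu)^{m_i}$, with real $\kappa_i>0$ and $m_i\ge1$, or the minimum of two such functions. We consider it only on the interval where it decreases from $p(0)=1$ to $\frac12$. For $x\in[0,1]$, put
\[ h_p(x)=\beta\, p^{-1}(\beta),\qquad\text{where }\beta=\max\{x,1-x\}. \]
We say that \emph{$k$ obeys $p$} if $\partial_d(f)\ge h_p(\E f)$ for every $f$ on $[0,1]^k$. Thus (G1) says precisely that $k$ obeys $(1-u)^{k/d}$.

\begin{PROP}\label{prop:step}
Let $k\ge2d$. If $k-d$ obeys $p$, then $k$ obeys $(1-u)p(u)$. Moreover, if $f$ attains equality and $\frac12\le\E f<1$, then $f$ is a clique, or $\E f=\frac12$ and $1-f$ is a clique.
\end{PROP}

For $d=1$ and $p(u)=(1-u)^{k-1}$, the inequality is the induction step of Zeng \cite{zeng}. The one-dimensional inequality behind it is a special case of Lemma 2.1 of that paper. We give a short direct proof, which also yields the cases of equality.

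\begin{proof}
We may assume $\beta=\E f\in[\frac12,1)$. Choose $u$ with $(1-u)p(u)=\beta$, and put $b=p(u)>\frac12$ and $a=1-b$. We suppose that $\partial_d(f)\le\beta u$, and show that equality holds and that $f$ has the stated form. Let
\[ g(x)=\min\left\{\sqrt{x(1-x)},\ \sqrt{b/a}\,\min\{x,1-x\}\right\}. \]
The first expression gives the minimum on $[a,b]$, and the second gives it elsewhere.

\begin{CLAIM}\label{clm:minor}
$h_p(x)\ge u\sqrt{b/a}\;g(x)$, with equality only for $x\in\{0,a,b,1\}$.
\end{CLAIM}

\begin{proof}
Let $y=1/p-1$. If $x=p(v)\in[\frac12,1)$, then
\[ \frac{h_p(x)}{1-x}=\frac v{y(v)}\qquad\text{and}\qquad\frac{h_p(x)^2}{x(1-x)}=\frac{v^2}{y(v)}. \]
Equality holds in the claim at $x=b$. So it suffices to show that $y(v)/v$ is strictly increasing and $y(v)/v^2$ is strictly decreasing while $y\le1$. Both properties are preserved by taking a maximum, so we may assume that $p$ is a single product.

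The first property holds because $y$ is strictly convex and $y(0)=0$. For the second, Bernoulli's inequality gives
\[ \frac{vy'(v)}{1+y(v)}=\sum_im_i\left(\frac1{1-\kappa_iv}-1\right)\le y(v). \]
Hence $vy'<2y$ when $0<y<1$.
\end{proof}

Let $M=\E[f\mid X]$, and let $M'$ be the corresponding function of $X'$. On the one hand,
\begin{equation}\label{eq:gini}
\partial_d(f)\ge\E\left(f(X,Y)-f(X',Y)\right)_+\ge\E(M-M')_+=\beta-\beta^2-\E\,\Gamma(M,M'),
\end{equation}
where $\Gamma(x,x')=\min\{x,x'\}-xx'$. On the other hand, by symmetry we may resample $d$ coordinates of $Y$ in place of $X$. Since $k-d$ obeys $p$, this gives $\partial_d(f)\ge\E h_p(M)$. By Claim \ref{clm:minor},
\begin{equation}\label{eq:Eg}
\E g(M)\le\beta\sqrt{a/b}.
\end{equation}

We next check that, for every $x\in[0,1]$,
\begin{equation}\label{eq:green}
\E\,\Gamma(x,M')\le\beta\sqrt{a/b}\;g(x).
\end{equation}
If $x\le a$, this follows from $\Gamma(x,x')\le x(1-x')$ and $1-\beta\le\beta$. If $x\ge b$, it follows from $\Gamma(x,x')\le(1-x)x'$.

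If $a\le x\le b$, it follows from \eqref{eq:Eg} and the inequality $\Gamma(x,x')\le g(x)g(x')$. To verify the latter, note that $\Gamma(x,x')^2\le x(1-x)x'(1-x')$ always holds, which covers $x'\in[a,b]$. For $x'<a$ the inequality reduces to $(1-x)/x\le b/a$, and the case $x'>b$ is symmetric.

By \eqref{eq:Eg} and \eqref{eq:green}, we have $\E\,\Gamma(M,M')\le\beta^2a/b$. Now \eqref{eq:gini} gives $\partial_d(f)\ge\beta-\beta^2/b=\beta u$, which is the required inequality.

Equality must therefore hold throughout. By Claim \ref{clm:minor}, $M$ takes values in $\{0,a,b,1\}$. Write $\pi_a$ and $\pi_b$ for the probabilities of the values $a$ and $b$. Equality in \eqref{eq:Eg} gives $\pi_a+\pi_b=\beta/b$. Moreover
\[ ab(\pi_a^2+\pi_b^2)+2a^2\pi_a\pi_b=\E\,\Gamma(M,M')=ab(\pi_a+\pi_b)^2, \]
so $\pi_a\pi_b=0$. If $\pi_a=0$, then $\E M=\beta$ forces $M\in\{0,b\}$. If $\pi_b=0$, it forces $\beta=\frac12$ and $1-M\in\{0,b\}$, and we replace $f$ by $1-f$.

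Equality in \eqref{eq:gini} now shows that $f(X,Y)(1-f(X',Y))=0$ whenever $M=M'=b$. Hence $f$ is a Boolean function of $X$ times a Boolean function of $Y$.

Conditioned on $f=1$, the coordinates are exchangeable, and $X$ is independent of $Y$. Thus each coordinate is independent of any $k-d$ others. Both blocks have size at most $k-d$, so all $k$ coordinates are independent. A symmetric Boolean product function is a clique, which completes the proof.
\end{proof}

\begin{COR}\label{cor:easy}
The pair $(k,t)$ is good if $d\mid k$, or if $k\ge900d$.
\end{COR}

\begin{proof}
Trivially $d$ obeys $1-u$, so the first case follows from Proposition \ref{prop:step} by induction.

For the second, choose $k'=\lambda d$ with $2\le\lambda<3$ and $k'\equiv k\pmod d$. By \eqref{eq:spec}, a function of $k'-d$ variables with mean $\alpha$ has $\partial_d\ge\alpha(1-\alpha)/(\lambda-1)$. In other words, $k'-d$ obeys $1-(\lambda-1)u$. Hence $k'$ obeys
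\[ p_0(u)=(1-u)(1-(\lambda-1)u)\ge1-\lambda u+u^2. \]

Let $\beta=p_0(u)$. If $u\ge\frac1{300}$, then $\beta\ge1-(\lambda-\frac1{300})u$. Otherwise $\beta>0.99$, and (G1) holds at density $\beta$ by Theorem \ref{thm:sparse} and Lemma \ref{lem:transfer}(a). Therefore $k'$ obeys
\[ p(u)=\min\left\{(1-u)^\lambda,\ 1-\left(\lambda-\tfrac1{300}\right)u\right\}. \]

By Proposition \ref{prop:step}, $k$ obeys $(1-u)^{(k-k')/d}p(u)$, with the stated cases of equality. Since $(1-u)^\lambda\le1-\lambda u+3u^2$, this profile equals $(1-u)^{k/d}$ for $u\le\frac1{900}$. As $(1-\frac1{900})^{k/d}<\frac12$, no other values of $u$ are relevant.
\end{proof}

The remaining base case is the following proposition, which we prove in the next section.

\begin{PROP}\label{prop:base}
There are $0<\tau<1$ and $k_1$ such that $(k,t)$ is good whenever $k\ge k_1$ and $2-\tau\le k/d<3-\tau$.
\end{PROP}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
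Put $k_0=900k_1$. By Corollary \ref{cor:easy} we may assume that $k\ge k_0$ and $2d\le k<900d$, so $d\ge k_1$. Choose $k'\equiv k\pmod d$ with $2-\tau\le k'/d<3-\tau$. Then $k_1\le k'\le k$, and $(k',k'-d)$ is good by Proposition \ref{prop:base}. Now apply Proposition \ref{prop:step} a total of $(k-k')/d$ times.
\end{proof}

\section{The base case}\label{sec:base}

In this section $o(1)$ refers to $k\to\infty$, uniformly in $f$, and $L=\ln2$. For $0\le r\le1$, let $U_r$ be the noise operator that keeps each coordinate with probability $r$ and resamples it otherwise. Put
\[ P(r)=\ip f{U_rf}=\sum_jr^j\|f_j\|^2 . \]
By \eqref{eq:spec}, we have $S_t(f)=P(t/k)+o(1)$ uniformly for $t/k\le\frac23$.

For functions of mean $\frac12$, we want to compare $P(r)$ with $2^r/4$. Corollary \ref{cor:easy} does this at $r=\frac12$ and $r=\frac23$. If $P$ exceeded $2^r/4$ in between, its third derivative would have to be small somewhere, by an amount proportional to the slack at $r=\frac12$. The next lemma shows that this cannot happen unless $f$ or $1-f$ is close to a clique.

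\begin{LEMMA}\label{lem:robust}
Let $k$ be even, and let $f$ be monotone with $\E f=\frac12$. Suppose that
\[ s:=\tfrac{\sqrt2}4-S_{k/2}(f)\le0.00031. \]
Then $f$ or $1-f$ is within $L^1$-distance $324s+o(1)$ of a clique, and
\[ P'''(r)\ge(1-2800s)\,\frac{L^32^r}4-o(1)\qquad\text{for } 0\le r\le\tfrac23 . \]
\end{LEMMA}

Note that $s\ge0$ by Corollary \ref{cor:easy}. We first show how the lemma gives the base case.

\begin{proof}[Proof of Proposition \ref{prop:base}]
Let $\eta$ be given by Proposition \ref{prop:local} for $\xi=\frac14$, and let $\tau=\min\{0.0003,\eta/1000\}$. Our assumption implies $\frac12-\frac\tau2\le\rho\le\frac23-\frac\tau9$.

\begin{CLAIM}\label{clm:near}
Let $k$ be large, and let $f$ be monotone with $\E f=\frac12$ and $S_t(f)\ge2^\rho/4$. Then $f$ or $1-f$ is within distance $\eta/2$ of a clique.
\end{CLAIM}

\begin{proof}
Average out at most five coordinates, so that $6\mid k$. This preserves monotonicity, $\E f$ and $S_t(f)$, and changes $\rho$ by $o(1)$. It also changes the distance to any clique of density at least $\frac14$ by $o(1)$.

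If $\rho\le\frac12$, then $S_{k/2}(f)\ge S_t(f)$ gives $s\le\tau$, and Lemma \ref{lem:robust} finishes the proof. So let $\rho>\frac12$, and put $\Psi(r)=P(r)-2^r/4$. We have
\[ \Psi(0)=0,\qquad\Psi(\tfrac12)=-s+o(1),\qquad\Psi(\rho)\ge-o(1),\qquad\Psi(\tfrac23)\le o(1), \]
where the last bound is Corollary \ref{cor:easy}. By the mean value theorem for divided differences, there is $r\in[0,\frac23]$ with
\[ \frac{\Psi'''(r)}6=\frac{12\,\Psi(\frac12)}{\rho-\frac12}-\frac{\Psi(\rho)}{\rho(\rho-\frac12)(\frac23-\rho)}+\frac{9\,\Psi(\frac23)}{\frac23-\rho}. \]
Multiplying by $(\rho-\frac12)/12\le\frac1{72}$, we obtain
\[ s\le\tfrac1{432}\left(-\Psi'''(r)\right)_++o(1). \]

Now $\frac1{432}\cdot\frac14L^32^{2/3}<\frac1{3260}$. The trivial bound $P'''\ge0$ therefore gives $s\le\frac1{3260}+o(1)<0.00031$, so Lemma \ref{lem:robust} applies. It improves the estimate to $s\le\frac{2800}{3260}s+o(1)$. Hence $s=o(1)$, and the claim follows from the first part of the lemma.
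\end{proof}

Let $f$ be as in the claim, and also Boolean. Let $f^*\in\{f,1-f\}$ be the function that is close to a clique, and note that $S_t(f^*)=S_t(f)$. By Lemma \ref{lem:transfer}(a), there are systems $\cF_n$ whose step functions converge to $f^*$. Their excess tends to $S_t(f)-2^\rho/4\ge0$. Proposition \ref{prop:local} shows that this limit is zero and that $\dist(\cF_n)\to0$. Thus $f^*$ is a limit of cliques $\one_{K_n^k}$. Taking marginals shows that $\one_{K_n}$ converges, so $f^*$ is a clique.

Next let $f$ be monotone and Boolean, with mean $\alpha>\frac12$ and $S_t(f)\ge\alpha^{2-\rho}$. Choose $y<1$ with $y^k\alpha=\frac12$. Let $\tilde f(x)=f(x/y)$ on $[0,y]^k$, and $\tilde f=0$ elsewhere. Then $\E\tilde f=\frac12$ and $S_t(\tilde f)=y^{2k-t}S_t(f)\ge2^\rho/4$. As $\tilde f$ vanishes whenever $x_1>y$, the function $1-\tilde f$ is not a clique. So $\tilde f$ is a clique, and hence so is $f$.

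This proves (G1) and (G2) for monotone Boolean functions. By Lemma \ref{lem:transfer}(a) and (b), (G1) follows for all $f$.
\end{proof}

It remains to prove the lemma. We show in turn that $f$ is nearly a product over two halves of the coordinates, nearly a product over all coordinates, and nearly a clique. We then use this clique as a test function.

\begin{proof}[Proof of Lemma \ref{lem:robust}]
Write $f=f(X,Y)$ with $X,Y\in\Omega=[0,1]^{k/2}$, and let $D(X)=\E_Yf(X,Y)$. Then $\E(D-\frac12)^2=\frac{\sqrt2}4-\frac14-s\ge0.1032$. Replacing $f(x)$ by $1-f(1-x_1,\dots,1-x_k)$ preserves the hypotheses and $P$. We may thus assume that
\begin{equation}\label{eq:side}
\E(\tfrac12-D)_+^2\ge0.0516 .
\end{equation}

\medskip
\noindent\emph{Step 1:} The operator on $L^2(\Omega)$ with kernel $f$ has norm $\sigma$ satisfying $\sigma^2\ge\frac12-10.8s$.
\medskip

This is a stability form of the Ahlswede--Katona theorem at density $\frac12$. Let $h=1/\sqrt2$. Choose a set $Q\subset\Omega$ of measure $h$ and a number $\theta$ such that $D\ge\theta$ on $Q$ and $D\le\theta$ on $Q^c$. As $\theta h\le\frac12$, we have $\theta\le h$. Put
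\[ m_1=\int_{Q\times Q^c}f,\qquad m_2=\int_{Q^c\times Q^c}f,\qquad m=\int_{Q\times Q}(1-f)=2m_1+m_2 . \]

\begin{CLAIM}\label{clm:apriori}
$m\le0.162$.
\end{CLAIM}

\begin{proof}
Otherwise $\int_{Q^c}D=m_1+m_2\ge0.081$, and so $\theta\ge0.276$. Let $v=(\frac12-\theta)_+^2$. The function $(\frac12-D)_+^2$ is at most $v$ on $Q$. By convexity, it is at most $\frac14-(\frac14-v)D/\theta$ on $Q^c$. Hence
\[ \E(\tfrac12-D)_+^2\le hv+\tfrac{1-h}4-0.081\,\frac{1/4-v}\theta . \]
For $0.276\le\theta\le\frac12$ the right-hand side is a convex quadratic in $\theta$, and is below $0.051$ at both ends. For $\frac12\le\theta\le h$ it is below $0.045$. This contradicts \eqref{eq:side}.
\end{proof}

Expanding $\int D^2=h^3-s$, we find
\[ s=2h(m_1+m_2)-\int_{Q^c}D^2-\int_Q(D-h)_+^2-\int_Q(h-D)_+^2 . \]
The first integral is at most $\theta(m_1+m_2)$, and the second is at most $(1-h)m_1$.

For the third, let $w=(h-D)_+$. On $Q$ we have $w\le h-\theta$ and $w(X)\le\int_Q(1-f(X,Y))\,dY$. Using the Cauchy--Schwarz inequality in the last step,
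\begin{align*}
\int_Qw^2&\le\int_{Q\times Q}(1-f)\,\frac{w(X)+w(Y)}2\\
&\le\int_{Q\times Q}(1-f)\,\frac{h-\theta+\sqrt{w(X)w(Y)}}2\le\frac{(h-\theta)m+m^{3/2}}2 .
\end{align*}
Altogether,
\[ s\ge(2h-1)m_1+\tfrac{3h-\theta}2m_2-\tfrac12m^{3/2}\ge(h-\tfrac12)m-\tfrac12m^{3/2}. \]

The last expression is concave in $m$, and exceeds $0.00031$ at $m=0.0017$ and at $m=0.162$. By Claim \ref{clm:apriori} we get $m\le0.0017$, and then $m\le5.4s$. Testing the operator on $\one_Q$ gives $\sigma\ge h-m/h$. So $\sigma^2\ge\frac12-2m\ge\frac12-10.8s$.

\medskip
\noindent\emph{Step 2:} Approximate $f$ by a product function.
\medskip

This step is in the spirit of the product test of Harrow and Montanaro \cite{hm}. Let $z\in L^2[0,1]$ be a unit vector maximizing $\omega=\ip f{z^{\otimes k}}$. It exists by weak compactness, and we may take $z\ge0$. The constant function shows that $\omega\ge\frac12$. By maximality,
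\begin{equation}\label{eq:crit}
\E\left[f(x,x_2,\dots,x_k)\,z(x_2)\cdots z(x_k)\right]=\omega z(x).
\end{equation}
In particular, $z$ is non-increasing.

Put $Z=\omega z^{\otimes k}$, $\Delta=f-Z$ and $\delta^2=\frac12-\omega^2$. Since $\|f\|^2\le\frac12$, we have $\|\Delta\|\le\delta$. Split each factor $L^2[0,1]$ into the span of $z$ and its orthogonal complement $z^\perp$. By \eqref{eq:crit}, every non-zero component of $\Delta$ has at least two factors in $z^\perp$. By symmetry, the components having all such factors among the coordinates of $X$ carry at most $\frac14$ of $\|\Delta\|^2$.

Now split $L^2(\Omega)$ into the span of $z^{\otimes k/2}$ and its complement. The four blocks of our operator have Hilbert--Schmidt norms at most the entries of a matrix
\[ \begin{pmatrix}\omega&b\\b&c\end{pmatrix},\qquad\text{where } b^2\le\tfrac14\delta^2\text{ and }c^2=\delta^2-2b^2 . \]
The eigenvalues $\sigma_1\ge|\sigma_2|$ of this matrix satisfy $\sigma_1\ge\sigma$ and $\sigma_1^2+\sigma_2^2=\frac12$. Its determinant is at least $\omega\delta/\sqrt2-\delta^2/4\ge0$. Hence
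\[ 10.8s\ge\tfrac12-\sigma^2\ge\sigma_2^2\ge2(\sigma_1\sigma_2)^2\ge\delta^2\left(\sqrt{\tfrac12-\delta^2}-\delta/\sqrt8\right)^2 . \]
Starting from $\delta^2\le\frac14$, this gives successively $\delta^2\le0.033$, then $\delta^2\le0.009$, and finally
\begin{equation}\label{eq:delta}
\delta^2\le24.3s\le0.0076 .
\end{equation}

\medskip
\noindent\emph{Step 3:} Round the product function to a clique.
\medskip

For $x\ge0$, let $\nu(x)=\min\{x,|1-x|\}^2$. Then
\[ \E\nu(Z)\le\E\left[f(1-Z)^2+(1-f)Z^2\right]=\delta^2. \]
We transfer this bound from $Z$ to $z$ using characteristic functions. For $0\le\lambda\le4$, let $\phi_\lambda(x)=x^2(1-\cos(\lambda\ln x))$, and let $\phi$ be the average of $\phi_\lambda$ over these $\lambda$.

\begin{CLAIM}\label{clm:calc}
$\phi_\lambda\le13\nu$ and $0.86\,\nu\le\phi\le3.65\,\nu$.
\end{CLAIM}

\begin{proof}
Let $v=|\ln x|$. Then $\phi(x)/x^2=\psi(v):=1-\frac{\sin4v}{4v}$, and $\phi_\lambda(x)/x^2\le\min\{8v^2,2\}$. Also $\nu(x)/x^2$ lies between $(1-e^{-v})^2$ and $\min\{1,(e^v-1)^2\}$. The first bound follows, since $2/(1-e^{-1/2})^2<13$.

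For $v\ge L$ we have $\psi(v)\ge0.86$. On $(0,L]$ the ratio $\psi(v)/(e^v-1)^2$ is decreasing. This gives the lower bound on $\phi$.

For $v\ge0.87$ we have $\psi(v)\le1.22\le3.65(1-e^{-v})^2$. For $v\le0.87$, comparing Taylor series gives $\psi(v)\le\frac83v^2e^{-4v^2/5}$, while $(1-e^{-v})^2\ge v^2e^{-v}$. The ratio is then at most $\frac83e^{5/16}<3.65$.
\end{proof}

As $(\E z)^k\ge\omega\ge\frac12$, we have $\E(z-1)^2=2(1-\E z)=O(1/k)$. Let $J_\lambda=k\,\E\phi_\lambda(z)$, which is $O(1)$. Since $z^2\sin(\lambda\ln z)=\lambda(z-1)+O((z-1)^2)$, the number $\E z^{2+i\lambda}$ has real part $1-J_\lambda/k$ and imaginary part $O(1/k)$. Therefore
\[ \E\phi_\lambda(Z)\ge\omega^2-\left|\E Z^{2+i\lambda}\right|=\omega^2\left(1-e^{-J_\lambda}\right)+o(1). \]
By Claim \ref{clm:calc} and \eqref{eq:delta}, we have $\E\phi_\lambda(Z)/\omega^2\le0.21$. It follows that $J_\lambda\le1.13\,\E\phi_\lambda(Z)/\omega^2+o(1)$. Averaging over $\lambda$ and using the claim again,
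\[ R:=k\,\E\nu(z)\le\frac{1.13\cdot3.65}{0.86}\cdot\frac{\delta^2}{\omega^2}+o(1)\le\frac{4.8\,\delta^2}{\omega^2}+o(1). \]

Let $K=\{z\ge\frac12\}$, which is an interval $[0,y]$. Let $g=\one_{K^k}$ and $a=y^k$. We have $\|z-\one_K\|^2=R/k$, so the angle $\vartheta$ between $z$ and $\one_K$ satisfies $\sin^2\vartheta\le R/k$.

The unit vector $g/\sqrt a$ has inner product $\cos^k\vartheta\ge1-R/2$ with $z^{\otimes k}$. Its components with at least two factors in $z^\perp$ have total squared norm at most $\binom k2\sin^4\vartheta\le R^2/2$. Hence
\[ \ip fg/\sqrt a\ge\omega(1-R/2)-\delta R/\sqrt2. \]
Define $\varepsilon=\frac12-\ip fg^2/a$. By \eqref{eq:delta},
\begin{equation}\label{eq:eps}
\varepsilon\le\delta^2+\omega^2R\left(1+\sqrt2\,\delta/\omega\right)\le6.66\,\delta^2+o(1)\le162s+o(1)\le0.051 .
\end{equation}

Let $H=\frac12-\ip fg$ be the mass of $f$ outside the clique. Since $\ip fg\le a$, we have $0\le H\le\varepsilon$. Also
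\begin{equation}\label{eq:a}
a=\frac{(1-2H)^2}{2(1-2\varepsilon)} .
\end{equation}
It follows that
\[ \E|f-g|=H+a-\ip fg=H+(\varepsilon-H)\frac{1-2H}{1-2\varepsilon}\le2\varepsilon . \]
This proves the first assertion of the lemma.

\medskip
\noindent\emph{Step 4:} Bound the third derivative.
\medskip

Let $\mu=\ln(1/a)$. By \eqref{eq:eps} and \eqref{eq:a},
\begin{equation}\label{eq:mu}
L-2.11\varepsilon+4H\le\mu\le0.81 .
\end{equation}
Let $a_j$ be the average of $f$ over the points with exactly $j$ coordinates outside $K$, and let $b_j=a_j-a_{j+1}$. By monotonicity, $b_j\ge0$. We have $aa_0=\frac12-H$. The points with exactly one coordinate outside $K$ have measure $ak(1-y)/y\ge a\mu$, so $aa_1\le H/\mu$.

Put $\pi=(1-r)(1-y)$. Then $\ip f{U_rg}=a\,\E a_N$, where $N\sim\mathrm{Bin}(k,\pi)$. Let $p_j=\PP(\mathrm{Bin}(k-3,\pi)=j)$ and $C=ak(k-1)(k-2)(1-y)^3$. Since $k\pi\le\mu\le0.81$, we have $p_j\le p_0$ for all $j$. Differentiating three times,
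\[ \frac{\mathrm d^3}{\mathrm dr^3}\ip f{U_rg}=C\sum_jp_j(b_j-2b_{j+1}+b_{j+2})\ge Cp_0(b_0-2a_1)=Cp_0(a_0-3a_1). \]
In the same way, $\frac{\mathrm d^3}{\mathrm dr^3}\ip g{U_rg}=Cp_0=(1+o(1))a^2\mu^3e^{r\mu}$.

The bilinear form $\frac{\mathrm d^3}{\mathrm dr^3}\ip\cdot{U_r\cdot}$ is positive semidefinite. The Cauchy--Schwarz inequality therefore gives $P'''(r)\ge Cp_0(a_0-3a_1)_+^2$, and hence
\[ 4P'''(r)\ge\mu e^{r\mu}\left(\mu(1-2H)-6H\right)_+^2-o(1). \]
By \eqref{eq:mu}, for $r\le\frac23$ we have
\[ \mu e^{r\mu}\ge L2^r\left(1-2.11(2.11\varepsilon-4H)_+\right)\qquad\text{and}\qquad\mu(1-2H)-6H\ge L-2.11\varepsilon-3.8H . \]
Thus $4P'''(r)\ge(1-\ell)L^32^r-o(1)$, where
\[ \ell=2.11(2.11\varepsilon-4H)_++\tfrac2L(2.11\varepsilon+3.8H). \]
This is a convex function of $H\in[0,\varepsilon]$, and it is at most $17.1\varepsilon$ at both ends. By \eqref{eq:eps}, we conclude that $\ell\le2800s+o(1)$. This completes the proof.
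\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

We have determined the minimum number of $t$-disjoint pairs asymptotically at all densities when $k$ is large and $t\ge k/2$, and at small and large densities for all $k$ and $t$. We expect that neither restriction is necessary.

\begin{CONJ}
Theorems \ref{thm:main} and \ref{thm:exact} hold for all $1\le t<k$.
\end{CONJ}

By Proposition \ref{prop:step} and the argument of Section \ref{sec:cont}, it would be enough to show that every pair with $t<k/2$ is good. The scaling argument of Section \ref{sec:base} reduces this further to density $\frac12$. Our interpolation does not cover this range, because it needs a known inequality on each side of $t/k$.

The margin there is also narrow. For large $k$, a clique of density $\frac12$ has $4S_t-1=2^\rho-1$, while the majority function gives about $\frac2\pi\arcsin\rho$. For small $\rho$ these are roughly $0.693\rho$ and $0.637\rho$.

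It would also be interesting to find the exact minimum for sizes between two consecutive unions of stars. Theorem \ref{thm:exact}(ii) leaves only $O(n^{k-1})$ sets to be placed. If they all lie in one star, placing them is the same problem with parameters $(k-1,t-1)$. However, the example of Ahlswede and Cai \cite{ac} for $k=3$ shows that recursive constructions can fail to be optimal.

\begin{thebibliography}{99}

\bibitem{ahl} R. Ahlswede, Simple hypergraphs with maximal number of adjacent pairs of edges, \emph{J. Combin. Theory Ser. B} 28 (1980), 164--167.

\bibitem{ac} R. Ahlswede and N. Cai, A counterexample to Kleitman's conjecture concerning an edge-isoperimetric problem, \emph{Combin. Probab. Comput.} 8 (1999), 301--305.

\bibitem{ak} R. Ahlswede and G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

\bibitem{akh} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, \emph{European J. Combin.} 18 (1997), 125--136.

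\bibitem{bdlst} J. Balogh, S. Das, H. Liu, M. Sharifzadeh and T. Tran, Structure and supersaturation for intersecting families, \emph{Electron. J. Combin.} 26 (2019), P2.34.

\bibitem{bl} B. Bollob\'as and I. Leader, Set systems with few disjoint pairs, \emph{Combinatorica} 23 (2003), 559--570.

\bibitem{dgs} S. Das, W. Gan and B. Sudakov, The minimum number of disjoint pairs in set systems and related problems, \emph{Combinatorica} 36 (2016), 623--660.

\bibitem{ekr} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{fkr} P. Frankl, Y. Kohayakawa and V. R\"odl, A note on supersaturated set systems, \emph{European J. Combin.} 51 (2016), 190--199.

\bibitem{harper} L. H. Harper, On a problem of Kleitman and West, \emph{Discrete Math.} 93 (1991), 169--182.

\bibitem{hm} A. W. Harrow and A. Montanaro, Testing product states, quantum Merlin--Arthur games and tensor optimization, \emph{J. ACM} 60 (2013), Article 3.

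\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{kkl} J. Kahn, G. Kalai and N. Linial, The influence of variables on Boolean functions, \emph{Proc. 29th FOCS} (1988), 68--80.

\bibitem{wilson} R. M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem, \emph{Combinatorica} 4 (1984), 247--257.

\bibitem{zeng} J. Zeng, Uniform asymptotics for the Kleitman--West problem, arXiv:2611.05162 (2026).

\end{thebibliography}

\end{document}
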